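\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,bbm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbM{\mathbb{M}}
\def\supp{\operatorname{supp}}
\def\WF{\operatorname{WF}}
\def\cc{\mathrm{c}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\oone{\mathbbm{1}}
\def\Reg{\mathcal{R}}
\def\Sol{\mathcal{S}}
\def\En{\mathcal{E}}
\def\Nul{\mathcal{N}}
\def\gh{\mathrm{gh}}
\def\ext{\mathrm{ext}}
\def\ev{\mathrm{ev}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
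\def\III{\mathfrak{I}}
\def\KKK{\mathfrak{K}}
\def\sU{\mathsf{U}}
\def\sV{\mathsf{V}}
\def\sW{\mathsf{W}}
\def\sL{\mathsf{L}}
\def\sk{\vspace{2mm}}

\title{Algebraic quantum field theory on\\ spacetimes with topology change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Klein-Gordon field on four-dimensional spacetimes $M$ in which the topology of space changes because spherical necks open or close, with a radius that vanishes to infinite order at the singular instant. The field is defined by universal extension from the globally hyperbolic regions of $M$. Our main result characterizes the Hadamard states of this extension: Every Hadamard state given before, between or after the transitions extends to exactly one Hadamard state on $M$, and all these states select the same ideal of the universal extension. Hence a universe can split, and a wormhole can form, without the burst of infinite energy predicted by Anderson and DeWitt. We also obtain Hadamard states on spacetimes with the causal structure of a completely evaporating black hole. For these geometries, this solves the existence problem for states posed by Janssen.
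\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
The free quantum field on a globally hyperbolic spacetime is well understood. The Cauchy problem determines unique Green's operators, and these determine the algebra of observables \cite{BGP}. The physically acceptable states are the Hadamard states. They always exist \cite{FNW}, they admit a microlocal description \cite{Radzikowski}, and their renormalized stress-energy tensor is smooth.
\sk

Two processes of basic interest in gravitational physics lie outside this setting. One is a change in the topology of space, such as the formation of a wormhole or the splitting of a universe. The other is the complete evaporation of a black hole \cite{Hawking}. In both, global hyperbolicity fails at an isolated singular event. Kay's F-locality principle \cite{Kay} prescribes what a quantum field should look like near every regular point. It does not say how the field passes the singular event, nor whether any state can be Hadamard on both sides of it.
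\sk

Most explicit computations suggest that no state can. Anderson and DeWitt \cite{AD} found a flash of infinite energy along the light cone of the singular point of the two-dimensional trousers, and they argued that changes in the topology of three-dimensional space produce infinitely many particles and infinite energy too. The two-dimensional divergence was confirmed for other propagation rules in \cite{MCD} and for the Sorkin-Johnston state in \cite{BDJS}. Krasnikov \cite{Krasnikov} obtained a bounded stress-energy tensor on the trousers, but in a quantization based on modes that are not smooth. Sorkin conjectured that the divergence occurs precisely when the transition is causally discontinuous, see \cite{DS,BDJS,GH}. This would exclude both splitting and wormhole formation. Divergent fluxes also appear in two-dimensional models of evaporation \cite{Hiscock} and when a point interaction is switched on in four dimensions \cite{ZCKL}.
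\sk

There are few general results. Kay, Radzikowski and Wald \cite{KRW} proved a no-go theorem for compactly generated Cauchy horizons, which concerns time machines and does not apply here. The work closest to ours is due to Janssen \cite{Janssen}. He introduced semi-globally hyperbolic spacetimes as a common framework for topology change and evaporation, and he constructed field algebras on such spacetimes. He left open whether these algebras have physically reasonable states. Apart from cases where a state can be pulled back from a globally hyperbolic spacetime, we know of no earlier construction of a Hadamard state across such a transition.
\sk

In this paper we solve this problem for a class of four-dimensional spacetimes $M$. Near each singular event the metric is, up to time reversal,
\begin{flalign}\label{eqn:intro}
-\dd t^2+\dd x^2+\big(x^2+a(t)^2\big)\,\dd\Omega^2\quad,\qquad a(t)=\begin{cases} e^{-1/t}~, & t>0~,\\ 0~, & t\leq 0~,\end{cases}
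\end{flalign}
so that an Ellis wormhole \cite{Ellis} opens between two points of space. No symmetry is assumed elsewhere. Our starting point is an idea of Benini, Dappiaggi and Schenkel \cite{BDS}, developed for timelike boundaries and descending from Fredenhagen's universal algebra \cite{Fredenhagen}. One takes the theory on those regions where it is known, extends it freely to all of spacetime, and describes every choice of boundary behavior by an ideal of this universal extension. We apply this to the globally hyperbolic regions of $M$. The resulting algebra $\KKK^\ext(M)$ involves no rule for passing the singular events, and its commutators are not assumed to be central. The question of which rules admit Hadamard states thus becomes a question about the states of one algebra.
\sk

Theorem \ref{theo:main} answers it completely. Let $M_i\subseteq M$ be any of the globally hyperbolic slabs that lie before, between or after the singular events. Then restriction is a bijection from the Hadamard states on $\KKK^\ext(M)$ to the Hadamard states on $M_i$. Moreover, all these states vanish on the same ideal $\III$, and $\KKK^\ext(M)/\III$ is isomorphic to the usual algebra of each slab. So there is exactly one propagation rule compatible with the Hadamard condition, and it preserves this condition for {\em every} state. In particular, the production of particles and energy is finite (Corollary \ref{cor:finite}), although $M$ is causally discontinuous. The argument of \cite{AD} therefore does not extend to all transitions in four dimensions, and causal discontinuity alone does not force a divergence.
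\sk

The standard propagation theorems cannot give this result. The curvature is unbounded, some null geodesics end at the singular event, and those trapped on a closing neck are blueshifted without bound. Our proof uses that light crosses the neck in a time $a$, which is far shorter than the time $t^2$ over which the neck changes. A Morawetz estimate \cite{Morawetz} turns this into energy bounds that are uniform up to $t=0$, and we deduce that the Cauchy problem on $M$ is well posed in $C^\infty$ without any boundary condition. We then show that the evolution preserves the sign of high frequencies. At frequency $\mu$ the neck is negligible until $t$ is of order $1/\log\mu$, and afterwards it changes only at a rate of order $(\log\mu)^2$.
\sk

Let us be clear about the scope. The metric is prescribed and is not claimed to solve the semiclassical Einstein equation. We do not claim that every semi-globally hyperbolic spacetime has Hadamard states. Finally, \eqref{eqn:intro} is not a Morse metric, so we do not decide Sorkin's conjecture in the form restricted to Morse geometries \cite{GH}.
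\sk

The paper is organized as follows. Section \ref{sec:geometry} introduces spacetimes with necks, and Section \ref{sec:extension} sets up the universal extension. Section \ref{sec:classical} solves the Cauchy problem and defines the ideal $\III$. Section \ref{sec:hadamard} proves that the Hadamard condition passes through a neck. The characterization theorem is proved in Section \ref{sec:characterization}, and Section \ref{sec:BH} treats evaporating black holes. Appendix \ref{app:facts} states the standard results that we use.

\section{\label{sec:geometry}Spacetimes with necks}
A {\em spacetime} is a four-dimensional time-oriented Lorentzian manifold without boundary, not necessarily connected. We refer to \cite{MS} for causality theory. Throughout, $a(t)$ is the smooth function in \eqref{eqn:intro} and
\begin{flalign}
r:=\big(x^2+a(t)^2\big)^{1/2}\quad.
\end{flalign}

\begin{defi}
Equip $\big(\bbR^2\setminus\{t\leq0,\,x=0\}\big)\times S^2$ with the metric \eqref{eqn:intro}. For $t<0$, each of the parts $\pm x>0$ is a Minkowski half-space in polar coordinates. The {\em model neck} $\bbM$ is obtained by adding the two missing axes for $t<0$. We write $\bbM_\pm:=\{\pm t>0\}$.
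\end{defi}

Both $\bbM_-$ and $\bbM_+$ are globally hyperbolic, with Cauchy surfaces $\bbR^3\sqcup\bbR^3$ and $\bbR\times S^2$, respectively. We insert this model into other spacetimes as follows. Let $N=(-\varepsilon,\varepsilon)\times\Sigma$ be a spacetime in which the slices of constant $t$ are spacelike Cauchy surfaces. Suppose that $\Sigma$ contains two disjoint balls of radius $10\varepsilon$ over which the metric is the standard Minkowski metric. We call their centers $p_\pm$ the {\em tips}. We denote the radial coordinate around $p_\pm$ by $\pm x$, and we set $|x|:=10\varepsilon$ outside the balls. Choose a smooth function $\chi(x)\geq0$ that is $1$ for $|x|\leq8\varepsilon$ and $0$ for $|x|\geq9\varepsilon$.

\begin{defi}
The {\em surgery} $N^\#$ is obtained from $N$ by deleting $[0,\varepsilon)\times\{p_+,p_-\}$, inserting a sphere $x=0$ for each $t>0$, and replacing the metric on $|x|<10\varepsilon$ by
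\begin{flalign}\label{eqn:surgery}
-\dd t^2+\dd x^2+\big(x^2+\chi(x)\,a(t)^2\big)\,\dd\Omega^2\quad.
\end{flalign}
\end{defi}

Thus $N^\#$ agrees with $N$ for $t<0$ and with $\bbM$ for $|x|<8\varepsilon$. For $0<\eta\leq\varepsilon$, let $N_\eta$ be the manifold $N$ with the metric \eqref{eqn:surgery}, where $\chi$ is cut off so that it vanishes near $x=0$ and is unchanged for $|x|\geq\eta$. Then $N_\eta$ agrees with $N^\#$ for $|x|\geq\eta$. Its slices are Cauchy surfaces, because its light cones lie inside those of $N$. In all these spacetimes $|x|$ changes at most with unit speed along causal curves.

\begin{defi}\label{def:necks}
A {\em spacetime with necks} is a spacetime $M$ with a smooth surjective function $t:M\to\bbR$, which has timelike gradient and increases to the future, and with finitely many {\em critical times} $t_1<\dots<t_k$, such that:
\begin{itemize}
\item[(i)] In each of the {\em slabs} $M_0=\{t<t_1\}$, $M_1=\{t_1<t<t_2\}$, \dots, $M_k=\{t>t_k\}$, the level sets of $t$ are Cauchy surfaces.
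\item[(ii)] For each $i$, some set $\{|t-t_i|<\varepsilon\}$ is isometric to a surgery $N^\#$ with time coordinate $t-t_i$ (the neck {\em opens}) or $t_i-t$ (the neck {\em closes}).
\end{itemize}
\end{defi}

\begin{ex}\label{ex:sequence}
Let $\Sigma_0,\dots,\Sigma_k$ be closed $3$-manifolds, each obtained from its predecessor by removing two balls and inserting a tube $[0,1]\times S^2$, or by the inverse operation. Choose a static $N$ for each step and interpolate between the spatial metrics by convex combinations. This gives a spacetime with necks whose slabs have the Cauchy surfaces $\Sigma_i$. Examples are the trousers $S^3\to S^3\sqcup S^3$, every splitting $\Sigma\#\Sigma'\to\Sigma\sqcup\Sigma'$, and the formation of a wormhole $\Sigma\to\Sigma\#(S^1\times S^2)$.
\end{ex}

\begin{propo}\label{propo:geometry}
Let $M$ be a spacetime with necks.
\begin{itemize}
\item[(a)] $M$ is strongly causal, and it is semi-globally hyperbolic in the sense of \cite{Janssen}.
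\item[(b)] If $q\in N^\#$ satisfies $|x(q)|<t(q)$, then $I^-(q)$ contains all points of $\{t=0\}$ with $|x|$ sufficiently small.
\item[(c)] If $k\geq1$, then $M$ is not causally continuous.
\end{itemize}
\end{propo}
\begin{proof}
(a): A time function implies strong causality \cite{MS}. Semi-global hyperbolicity follows directly from Definition \ref{def:necks} (i).
\sk

(b): Start at $t=0$ and $|x|=\delta$, and move radially so as to reach $x=0$ at time $2\delta$. For small $\delta$ we have $\pi a(3\delta)<\delta$, so by time $3\delta$ a timelike curve reaches any point of this sphere. From the appropriate point a radial timelike curve leads to $q$.
\sk

(c): In $N^\#$, let $p$ have coordinates $(t,x)=(-s,s)$ and let $q$ have coordinates $(s,-s)$, with $s>0$ small. By (b), $I^+(p)$ contains $\{|x|<t\}$, so $q\in\overline{I^+(p)}$. But $I^-(q)$ meets $\{t=0\}$ only in $-2s<x<0$, so $p\notin\overline{I^-(q)}$. Hence $M$ is not reflecting.
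\end{proof}

\section{\label{sec:extension}Universal extension and its states}
Let $M$ be a strongly causal spacetime. Let $P=\square+m^2$ with $m\geq0$, where $\square=\partial_t^2-\Delta$ on Minkowski spacetime. Functions are complex-valued, and integrals over spacetime use the metric volume. We denote by $\Reg_M$ the set of causally convex open subsets of $M$, called {\em regions}, ordered by inclusion, and by $\Reg^\gh_M\subseteq\Reg_M$ the globally hyperbolic ones. The latter cover $M$ \cite{MS} and are closed under finite intersections.
\sk

For $V\in\Reg_M^\gh$, let $G_V^\pm$ be the retarded and advanced Green's operators, $G_V:=G_V^+-G_V^-$ and $\tau_V(f,g):=\int f\,G_Vg$. The Klein-Gordon algebra $\KKK(V)$ is the unital $\ast$-algebra with generators $\Phi(f)$, depending linearly on $f\in C_\cc^\infty(V)$, and relations
\begin{flalign}\label{eqn:relations}
\Phi(f)^\ast=\Phi(\bar f)\quad,\qquad\Phi(Pf)=0\quad,\qquad[\Phi(f),\Phi(g)]=\ii\,\tau_V(f,g)\,\oone\quad.
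\end{flalign}

\begin{defi}
For $U\in\Reg_M$, the {\em universal extension} $\KKK^\ext(U)$ is the unital $\ast$-algebra with generators $\Phi(f)$, depending linearly on $f\in C^\infty_\cc(U)$. The first two relations in \eqref{eqn:relations} are imposed for all $f$. The third is imposed whenever $f$ and $g$ are supported in a common $V\in\Reg_M^\gh$ with $V\subseteq U$.
\end{defi}

The next statement and its proof are taken over from the case of timelike boundaries \cite[Section 6]{BDS}.

\begin{propo}\label{propo:Lan}
$\KKK^\ext$ is the left Kan extension of $\KKK$ along $\Reg_M^\gh\subseteq\Reg_M$. That is, $\KKK^\ext(U)$ is the colimit of the algebras $\KKK(V)$ with $V\subseteq U$.
\end{propo}
\begin{proof}
Let $\rho_V:\KKK(V)\to\AAA$ be a compatible family of morphisms. Given $f\in C_\cc^\infty(U)$, cover its support by finitely many $V_\alpha\subseteq U$ in $\Reg_M^\gh$ and choose a subordinate partition of unity $\chi_\alpha$. A common extension $\rho$ must satisfy $\rho(\Phi(f))=\sum_\alpha\rho_{V_\alpha}(\Phi(\chi_\alpha f))$. Passing to the intersections of two covers shows that this expression does not depend on the choices. It is therefore linear in $f$, and it equals $\rho_V(\Phi(f))$ when $\supp f\subseteq V$. This gives the first and third relation. The second follows from $Pf=\sum_\alpha P(\chi_\alpha f)$.
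\end{proof}

\begin{defi}
A {\em Klein-Gordon theory} on $M$ is a unital $\ast$-algebra $\AAA$ with a compatible family of injective morphisms $\KKK(V)\to\AAA$, for $V\in\Reg_M^\gh$, whose images generate $\AAA$.
\end{defi}

The local algebra of a region $U$ is generated by the images for $V\subseteq U$. Such a theory is F-local \cite{Kay}. It also satisfies the causality axiom, since the union of two causally disjoint elements of $\Reg_M^\gh$ lies in $\Reg_M^\gh$. By Proposition \ref{propo:Lan}, every Klein-Gordon theory is the quotient of $\KKK^\ext(M)$ by a two-sided $\ast$-ideal.

\begin{defi}
A state $\omega$ on $\KKK^\ext(M)$, or on a quotient of it, is {\em Hadamard} if its $n$-point functions are distributions and its restriction to every $\KKK(V)$ is Hadamard, cf.\ Appendix \ref{app:facts}.
\end{defi}

\begin{rem}\label{rem:Gamma}
Let $\omega$ be a state whose $n$-point functions are distributions, with GNS vector $\Omega$. Let $\Gamma(\omega)$ be the wave front set of the vector-valued distribution $f\mapsto\Phi(f)\Omega$. By Proposition \ref{propo:vectorWF}, this set consists of null covectors and is invariant under the null geodesic flow, and $\omega$ is Hadamard if and only if $\Gamma(\omega)\subseteq\Nul^-$. In particular, the Hadamard condition is local.
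\end{rem}

\section{\label{sec:classical}Classical dynamics across a neck}
\subsection*{Uniform energy estimate:}
We begin on $\bbM$, where we describe a function $u$ by $\psi:=ru$. Then $rPu=Q\psi$, where
\begin{flalign}
Q=\partial_t^2-\partial_x^2+\sU\quad,\quad\sU=\sV+\sW\quad,\quad\sV=-\frac{\Delta_S}{r^2}+\frac{a^2}{r^4}\quad,\quad\sW=m^2-\frac{\partial_t^2r}{r}\quad,
\end{flalign}
and $\Delta_S$ is the Laplacian of $S^2$. We write $\langle\cdot,\cdot\rangle$ for the bilinear pairing and $\|\cdot\|$ for the norm of $L^2(\bbR\times S^2,\dd x\,\dd\Omega)$.
\sk

All estimates concern functions on $|t|\leq1$ that are supported in $|x|\leq R$, for an arbitrary fixed $R$. Thus $r\lesssim1$. The constants in $\lesssim$ may depend on $R$, on $m$ and on the number of derivatives involved. The letter $K$ denotes an exponent, or a number of derivatives, which may change from line to line and depends only on the number of derivatives being estimated.
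\sk

Consider first one spherical harmonic. Then $-\Delta_S$ is a number $\lambda=l(l+1)$, and $\psi=\psi(t,x)$ may be taken to be real. Set
\begin{flalign}
\Lambda:=1+\lambda\quad,\qquad w:=\frac{a^2}{r^3}\quad,\qquad|\partial\psi|^2:=\psi_t^2+\psi_x^2+\frac{\psi^2}{r^2}\quad.
\end{flalign}
We have $a'=t^{-2}a$ and $|\partial_t^kr^p|\lesssim t^{-2k}a^2r^{p-2}$ for $k\geq1$. This gives, for $0<t\leq1$ and $k\geq1$,
\begin{subequations}\label{eqn:bounds}
\begin{flalign}
&|\partial_t\sV|\leq2t^{-2}\,\sV\quad,\qquad|\partial_t^k\sV|\lesssim t^{-2k}\,\sV\quad,\qquad|\sW|\lesssim r^{-1}\quad,\qquad|\partial_t^{k-1}\sW|\lesssim t^{-2k-2}\quad,\label{eqn:boundsa}\\
&|\partial_t^k\sV|+|\partial_t^k\sW|\lesssim\Lambda\,t^{-2k-4}\,\frac wr\quad,\qquad\frac wr\leq a^{1/2}\,\frac{1+w}{r^2}\quad.\label{eqn:boundsb}
\end{flalign}
\end{subequations}
The last inequality holds because $(rw)^2\leq aw$. Expanding $\int(\psi_x-x\psi/(2r^2))^2\,\dd x\geq0$ and integrating by parts gives $\int\psi^2r^{-2}\,\dd x\leq\int(4\psi_x^2+3a^2r^{-4}\psi^2)\,\dd x$. Hence
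\begin{flalign}\label{eqn:energy}
\En[\psi](t):=\int\big(\psi_t^2+\psi_x^2+\sV\psi^2\big)\,\dd x~\gtrsim~\int\Big(|\partial\psi|^2+\Lambda\,\frac{\psi^2}{r^2}\Big)\,\dd x\quad.
\end{flalign}
For an interval $J\subseteq(0,1]$ we define
\begin{flalign}
X_J[\psi]^2:=\sup_J\En[\psi]+\int_J\!\int w\,|\partial\psi|^2\,\dd x\,\dd t\quad,\qquad Y_J[g]^2:=\int_J\!\int\frac{g^2}{1+w}\,\dd x\,\dd t\quad.
\end{flalign}

\begin{propo}\label{propo:energy}
For every compact interval $J\subseteq(0,1]$, every $t_0\in J$ and every smooth $\psi$,
\begin{flalign}
X_J[\psi]\lesssim\Lambda^9\,\big(\En[\psi](t_0)^{1/2}+Y_J[Q\psi]\big)\quad.
\end{flalign}
The constant is independent of $J$, $t_0$ and $\lambda$.
\end{propo}
\begin{proof}
Let $g:=Q\psi$, $\tilde g:=g-\sW\psi$, $S:=\sup_J\En[\psi]$ and $Z:=\int_J\int|g|\,|\partial\psi|$. By \eqref{eqn:boundsa} and \eqref{eqn:energy}, $\int_J\int|\tilde g|\,|\partial\psi|\lesssim S+Z$.
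\sk

{\em Step 1: Local energy.} Let $F:=x/r$, so that $F_x=w$ and $F_t=-t^{-2}xw$. Integration by parts gives
\begin{flalign}\label{eqn:morawetz}
\nonumber-\frac{\dd}{\dd t}\int\psi_t\big(F\psi_x+\tfrac12w\psi\big)\,\dd x&=\int\Big(w\psi_x^2-\big(\tfrac14w_{xx}+\tfrac12F\,\sV_x\big)\psi^2\Big)\,\dd x\\
&\quad-\int\Big(\tilde g\,\big(F\psi_x+\tfrac12w\psi\big)+\psi_t\big(F_t\psi_x+\tfrac12w_t\psi\big)\Big)\,\dd x\quad.
\end{flalign}
One computes
\begin{flalign}
-\tfrac14w_{xx}-\tfrac12F\,\sV_x=\frac{\lambda x^2}{r^5}+\frac{a^2\,(\tfrac34a^2-x^2)}{r^7}\quad.
\end{flalign}
Expanding $\int w\,(\psi_x-x\psi/r^2)^2\,\dd x\geq0$ gives $\int w\psi_x^2\,\dd x\geq\int a^2(3x^2-a^2)\,r^{-7}\psi^2\,\dd x$. We apply this to one half of $w\psi_x^2$. The first integral on the right of \eqref{eqn:morawetz} is then at least
\begin{flalign}
\int\Big(\tfrac12w\psi_x^2+\frac{a^2\,(\tfrac12x^2+\tfrac14a^2)}{r^7}\,\psi^2\Big)\,\dd x~\geq~\frac14\int w\,\Big(\psi_x^2+\frac{\psi^2}{r^2}\Big)\,\dd x\quad.
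\end{flalign}
Since $|w_t|\lesssim t^{-2}w$, the terms containing $F_t$ and $w_t$ are bounded by $\frac18w\,(\psi_x^2+\psi^2/r^2)+Ct^{-4}r^2w\,\psi_t^2$. Here $t^{-4}r^2w\leq t^{-4}a\lesssim1$. We integrate \eqref{eqn:morawetz} over $J$ and use $|F|\leq1$ and $w\leq1/r$ to obtain
\begin{flalign}\label{eqn:LE}
\int_J\!\int w\,\Big(\psi_x^2+\frac{\psi^2}{r^2}\Big)\lesssim S+Z\quad.
\end{flalign}
To control $\psi_t$ we use the identity
\begin{flalign}
\frac{\dd}{\dd t}\int w\psi\psi_t\,\dd x=\int\Big(w\psi_t^2-w\psi_x^2+\big(\tfrac12w_{xx}-w\sV\big)\psi^2+w_t\psi\psi_t+w\psi\tilde g\Big)\,\dd x\quad.
\end{flalign}
We have $|w_{xx}|+w\sV\lesssim\Lambda w/r^2$, and the term containing $w_t$ is bounded as before. Together with \eqref{eqn:LE} this gives $X_J[\psi]^2\lesssim\Lambda\,(S+Z)$.
\sk

{\em Step 2: Energy.} We have $\frac{\dd}{\dd t}\En[\psi]=\int(\sV_t\psi^2+2\tilde g\psi_t)\,\dd x$. Let $c>0$ be a small constant. Suppose first that $\Lambda a^{1/4}\leq c$ on $J$. Then $|\sV_t|\lesssim c\,(1+w)/r^2$ by \eqref{eqn:boundsb}. Gronwall's inequality and \eqref{eqn:LE} give $S\lesssim\En[\psi](t_0)+c\,(S+Z)+Z$. We fix $c$ so small that this implies $S\lesssim\En[\psi](t_0)+Z$.

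Suppose next that $\Lambda a^{1/4}\geq c$ on $J$. Now we use $|\sV_t|\leq2t^{-2}\sV$. Since $\exp\int_J2t^{-2}\,\dd t\leq a(\min J)^{-2}\leq(\Lambda/c)^8$, Gronwall's inequality gives $S\lesssim\Lambda^8(\En[\psi](t_0)+Z)$.

Every $J$ is the union of at most one interval of each kind, so the last bound holds in general. Thus $X_J[\psi]^2\lesssim\Lambda^9(\En[\psi](t_0)+Z)$. The claim follows because $Z\lesssim X_J[\psi]\,Y_J[g]$.
\end{proof}

For the time derivatives $\psi_j:=\partial_t^j\psi$ we have
\begin{flalign}\label{eqn:commuted}
Q\psi_j=\partial_t^jQ\psi-\sum_{k=1}^j\binom jk(\partial_t^k\sU)\,\psi_{j-k}\quad.
\end{flalign}
The definitions give $Y_J[w\psi/r]\leq X_J[\psi]$. For $J\subseteq[s,1]$ and $k\geq1$, \eqref{eqn:boundsb} therefore implies
\begin{flalign}\label{eqn:commutator}
Y_J[(\partial_t^k\sU)\,\psi]\lesssim\Lambda\,s^{-2k-4}\,X_J[\psi]\quad.
\end{flalign}
Induction on $j$ yields, for $t_0\in J\subseteq[s,1]$,
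\begin{flalign}\label{eqn:higher}
X_J[\psi_j]\lesssim(\Lambda/s)^K\,\sum_{i\leq j}\big(\En[\psi_i](t_0)^{1/2}+Y_J[\partial_t^iQ\psi]\big)\quad.
\end{flalign}

\subsection*{Cauchy problem on the model neck:}
We now allow arbitrary dependence on $\vartheta\in S^2$. For a solution $\psi$ on $\bbM_+$, let $\|\psi\|_k$ be the $H^k(\bbR\times S^2)$-norm of its Cauchy data at $t=1$. The first lemma removes the negative powers of $s$ from \eqref{eqn:higher}.

\begin{lem}\label{lem:backward}
Let $Q\psi=0$ for $0<t\leq1$, and let $j,k\geq0$. Then $\phi:=\partial_t^j\Delta_S^k\psi$ satisfies $\|\phi_x(t)\|+\|\phi(t)/r\|\lesssim\|\psi\|_K$, uniformly in $0<t\leq1$.
\end{lem}
\begin{proof}
For one spherical harmonic, \eqref{eqn:commuted} and \eqref{eqn:bounds} give
\begin{flalign}
\Big|\frac{\dd}{\dd t}\En[\psi_j]\Big|\lesssim\En[\psi_j]+\Lambda\,t^{-K}a^{1/2}\sum_{i\leq j+1}\int(1+w)\,\frac{\psi_i^2}{r^2}\,\dd x\quad.
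\end{flalign}
By \eqref{eqn:higher}, the integral of the last term over $[s/2,s]$ is $\lesssim(\Lambda/s)^Ka(s)^{1/2}\sum_{i\leq j+1}\En[\psi_i](1)$. This is summable over $s=1,\frac12,\frac14,\dots$. Gronwall's inequality then gives $\sup_t\En[\psi_j]\lesssim\Lambda^K\sum_{i\leq j+1}\En[\psi_i](1)$. We multiply by $\Lambda^{2k}$, sum over all harmonics, and use the equation to express the time derivatives at $t=1$ by Cauchy data.
\end{proof}

A smooth solution on $\bbM_-$ with spatially compact support is the restriction of a pair $u_\pm$ of such solutions on all of Minkowski spacetime. Let $\|u_\pm\|_k^0$ be the sum of the $H^k(\bbR^3)$-norms of their Cauchy data at $t=0$. We define the {\em free solution}
\begin{flalign}
\psi^0(t,x,\vartheta):=|x|\,u_\pm(t,|x|\vartheta)\quad,\qquad\text{for }\pm x>0\text{ and all }t\in\bbR\quad.
\end{flalign}

\begin{lem}\label{lem:forward}
For each such pair there is a smooth, spatially compact solution of $Q\psi=0$ on $\bbM_+$ such that, for all $j,k\geq0$ and $0<t\leq1$,
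\begin{flalign}\label{eqn:flat}
\big\|\partial_t^j\Delta_S^k(\psi-\psi^0)(t)\big\|\lesssim a(t)^{1/4}\,\|u_\pm\|^0_K\quad.
\end{flalign}
Moreover, $\|\psi\|_k\lesssim\|u_\pm\|_K^0$.
\end{lem}
\begin{proof}
We suppress the factor $\|u_\pm\|^0_K$ in all bounds. The functions $\tilde u_\pm(t,x,\vartheta):=u_\pm(t,\pm x\vartheta)$ and $D_\pm:=(\partial_t^2-\partial_x^2+m^2)\tilde u_\pm$ are smooth on $\bbR^2\times S^2$. The Klein-Gordon equation on Minkowski spacetime reads $x^2D_\pm=(2x\partial_x+\Delta_S)\tilde u_\pm$. On $\bbM_+$ we therefore have
\begin{flalign}
P\tilde u_\pm=\frac{a^2}{r^2}\,\big(D_\pm+2t^{-2}\partial_t\tilde u_\pm\big)\quad.
\end{flalign}
We join the two functions by means of $h_\pm:=\frac12\pm\frac1\pi\arctan(x/a)$. These satisfy $r^2\partial_xh_\pm=\pm a/\pi$, so they are harmonic on each slice. Furthermore $|\partial_t^jh_\pm|\lesssim t^{-2j}a/r$ for $j\geq1$, and $h_\pm\lesssim a/r$ on $\mp x>0$. Set
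\begin{flalign}
\psi^{\mathrm{app}}:=r\,(h_+\tilde u_++h_-\tilde u_-)\quad,\qquad g:=-Q\psi^{\mathrm{app}}\quad.
\end{flalign}
The Leibniz rule gives $|\partial_t^j\Delta_S^kg|\lesssim t^{-K}a/r$. Since $\int a^2r^{-2}\,\dd x=\pi a$, it follows that
\begin{flalign}\label{eqn:source}
\|\partial_t^j\Delta_S^kg(t)\|\lesssim t^{-K}a(t)^{1/2}\quad.
\end{flalign}
For $x>0$ we have $\psi^{\mathrm{app}}-\psi^0=(r-x)\tilde u_++rh_-(\tilde u_--\tilde u_+)$, and similarly for $x<0$. Hence $|\partial_t^j\Delta_S^k(\psi^{\mathrm{app}}-\psi^0)|\lesssim t^{-K}a$.
\sk

It remains to solve $Qv=g$ with $v$ small. Suppose first that $g$ vanishes near $t=0$, and let $v$ be the solution that vanishes there. By \eqref{eqn:source}, the spherical harmonic components of $\partial_t^jg$ are $O(\Lambda^{-n}t^{-K}a^{1/2})$ in $L^2$, for every $n$. We claim that the components of $v$ satisfy
\begin{flalign}\label{eqn:vsmall}
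X_{(0,t]}[v_j]\lesssim\Lambda^{-n}\,t^{-K}a(t)^{1/2}\quad,\qquad\text{for all }j\text{ and }n\quad.
\end{flalign}
Assume this for all smaller $j$. Split $(0,t]$ into the intervals $[s/2,s]$ with $s=2^{-i}t$, and use \eqref{eqn:commuted} and \eqref{eqn:commutator} on each of them. Since $a(2^{-i}t)\leq a(t)\,e^{1-2^i}$, we have $\sum_ss^{-K}a(s)^{1/2}\lesssim t^{-K}a(t)^{1/2}$. So $Y_{(0,t]}[Qv_j]$ obeys a bound of the form \eqref{eqn:vsmall}, and Proposition \ref{propo:energy} proves the claim.

In general we replace $g$ by $\zeta(t/\delta)\,g$, where $\zeta$ vanishes near $0$ and is $1$ on $[1,\infty)$. These sources satisfy \eqref{eqn:source} uniformly in $\delta$. The corresponding solutions satisfy \eqref{eqn:vsmall} uniformly, and the equation bounds their $x$-derivatives on compact subsets of $t>0$. A subsequence converges in $C^\infty(\bbM_+)$ to a solution $v$ with the same bounds. Then $\psi:=\psi^{\mathrm{app}}+v$ has the required properties.
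\end{proof}

Let $\Sol$ be the space of smooth solutions on $\bbM$ that are supported in some set $|x|\leq C+|t|$. The symplectic form $\sigma(u,v)=\int(u\,\partial_{\mathsf n}v-v\,\partial_{\mathsf n}u)$ on a slice with future unit normal $\mathsf n$ becomes
\begin{flalign}
\sigma_t(\psi,\phi)=\langle\psi(t),\phi_t(t)\rangle-\langle\psi_t(t),\phi(t)\rangle\quad.
\end{flalign}

\begin{propo}\label{propo:model}
For every $t\neq0$, taking Cauchy data at time $t$ is a bijection from $\Sol$ to the smooth compactly supported data. Every $\psi\in\Sol$ satisfies \eqref{eqn:flat}, as well as $\|\psi\|_k\lesssim\|u_\pm\|_K^0$ and $\|u_\pm\|^0_k\lesssim\|\psi\|_K$. It is a smooth function of $t\in\bbR$ with values in $L^2(\bbR\times S^2)$. The form $\sigma=\sigma_t$ on $\Sol$ is independent of $t$.
\end{propo}
\begin{proof}
Given $u_\pm$, use $\psi^0$ for $t\leq0$ and the solution of Lemma \ref{lem:forward} for $t>0$. By \eqref{eqn:flat}, this function and all its angular derivatives are smooth in $t$ with values in $L^2$. The equation then shows that it is smooth near $\{t=0,\,x\neq0\}$. So it belongs to $\Sol$.
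\sk

Conversely, let $\psi$ be a smooth, spatially compact solution on $\bbM_+$. By Lemma \ref{lem:backward}, each $\psi_j(t)$ has a limit $\psi_j(0)$ in $L^2$ as $t\to0$. By weak lower semicontinuity, the functions $\partial_x\psi_j(0)$, $\psi_j(0)/|x|$ and $\nabla_S\psi_j(0)/|x|$ lie in $L^2$, with norms $\lesssim\|\psi\|_K$. On either copy of $\bbR^3\setminus\{0\}$, the function $u_j:=\psi_j(0)/|x|$ therefore belongs to $H^1(\bbR^3\setminus\{0\})=H^1(\bbR^3)$. Passing to the limit in the equation gives
\begin{flalign}
u_{j+2}=(\Delta-m^2)\,u_j
\end{flalign}
away from the origin. This holds on all of $\bbR^3$, because no non-zero element of $H^{-1}(\bbR^3)$ is supported in a point. Hence $u_0$ and $u_1$ lie in every $H^k(\bbR^3)$, with norms $\lesssim\|\psi\|_K$. They are the Cauchy data of a pair $u_\pm$.

Let $\phi$ be the difference between $\psi$ and the solution that Lemma \ref{lem:forward} assigns to this pair. Then $\phi(t)$ and $\phi_t(t)$ tend to zero in $L^2$, while $\phi_{tt}$ and $\sW\phi$ stay bounded by Lemma \ref{lem:backward}. So each spherical harmonic component satisfies
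\begin{flalign}
\En[\phi](t)=\|\phi_t\|^2-\langle\phi_{tt}+\sW\phi,\phi\rangle\longrightarrow0\quad,\qquad\text{as }t\to0\quad.
\end{flalign}
Proposition \ref{propo:energy} with $t_0\to0$ gives $\phi=0$. Thus $\psi$ extends to an element of $\Sol$.
\sk

If $\psi$ is already the restriction of an element of $\Sol$, then smoothness at $\{t=0,\,x\neq0\}$ shows that the pair just constructed describes this element on $\bbM_-$. So each of its restrictions to $\bbM_\pm$ determines the other. Finally, $\sigma_t$ is constant on both sides of $t=0$ and continuous at $t=0$.
\end{proof}

\subsection*{Green's operators and their ideal:}
From now on $M$ is a spacetime with necks. A {\em past set} is a set $Z$ with $I^-(Z)\subseteq Z$. If it is open, then also $J^-(Z)\subseteq Z$. Future sets are defined dually.

\begin{theo}\label{theo:cauchy}
\begin{itemize}
\item[(a)] Smooth compactly supported Cauchy data on a non-critical slice determine exactly one smooth solution of $Pu=0$ on $M$. Its data on every non-critical slice have compact support, and $\sigma$ is the same on all these slices.
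\item[(b)] There are continuous linear maps $G^\pm:C_\cc^\infty(M)\to C^\infty(M)$ with $PG^\pm f=f=G^\pm Pf$ and $\int g\,G^+f=\int f\,G^-g$. The function $G^+f$ vanishes on every open past set disjoint from $\supp f$, and $G^-f$ vanishes on every open future set disjoint from $\supp f$.
\end{itemize}
\end{theo}
\begin{proof}
(a): It suffices to cross one surgery $N^\#$. Split the data into a part supported in $|x|<4\varepsilon$ and a part supported in $|x|>3\varepsilon$. Evolve the first in $\bbM$ and the second in $N_\varepsilon$. By finite speed of propagation, the two solutions are supported in $|x|<6\varepsilon$ and $|x|>\varepsilon$, respectively. So both are solutions on $N^\#$. The form $\sigma_t$ is continuous at $t=0$. This is clear if one of its arguments is of the second kind, and otherwise it follows from Proposition \ref{propo:model}.

For uniqueness, let $u$ be any smooth solution on $N^\#$. Its restriction to $t<0$ extends to a smooth solution on $N$. We call the Cauchy data of this extension on $\{0\}\times\Sigma$ the {\em critical data} of $u$. If $u$ vanishes for $t>0$, then its critical data vanish away from the tips, hence everywhere, and so $u=0$. If $u$ vanishes for $t<0$, then finite speed of propagation in the spacetimes $N_\eta$ shows that $u$ is supported in $|x|\leq t$. It is then the restriction of an element of $\Sol$, and it vanishes by Proposition \ref{propo:model}.
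\sk

(b): We first show that every $f\in C_\cc^\infty(M)$ can be written as
\begin{flalign}\label{eqn:decomposition}
f=Ph+\sum_if_i\quad,\qquad h\in C_\cc^\infty(M)\quad,\quad f_i\in C_\cc^\infty(M_i)\quad,
\end{flalign}
with all terms supported in $J^+(\supp f)$. Shift $t$ so that a given critical time is $0$. Choose $\eta\leq\varepsilon/2$ such that $|x|>4\eta$ on $\supp f\cap\{|t|\leq\eta\}$. Multiply $f$ by a function of $t$ that is supported in $|t|<\eta/2$ and is $1$ near $0$. Take the retarded solution of this source in $N_\eta$, and cut it off between $t=\eta/2$ and $t=\eta$. The result $h$ is supported in $|x|>2\eta$, and $f-Ph$ vanishes near $t=0$. Doing this at each critical time gives \eqref{eqn:decomposition}.

Continue each $G^+_{M_i}f_i$ by zero to earlier times and by (a) to later times. Let $G^+f$ be the sum of these functions and $h$. By (a), it is the only smooth solution of $Pu=f$ that vanishes at early times. Hence $G^+$ is linear and $G^+Pf=f$. Define $G^-$ dually. Adjointness is immediate if $f$ or $g$ is of the form $Ph$. For $f$ and $g$ supported in slabs it follows from Green's identity and the continuity of $\sigma_t$ at the critical times. Adjointness and the closed graph theorem imply that $G^\pm$ are continuous.
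\sk

We prove the support property for $G^+$. That for $G^-$ follows by time reversal. Let $Z$ be an open past set disjoint from $\supp f$, hence from $J^+(\supp f)$. By \eqref{eqn:decomposition} and the usual support property within each slab, it suffices to show the following. If a solution $u$ of $Pu=0$ near a critical time vanishes on $Z$ before that time, then it vanishes on $Z$ shortly afterwards. By continuity, the critical data of $u$ vanish on the intersection of $Z$ with the critical slice. Let $q\in Z$ lie shortly after this slice.

Suppose that the neck closes. The chronological past of $q$ in $N$ meets the critical slice in an open set which is contained in $Z$, except possibly for the tips. The critical data are smooth, so they vanish on this whole set. Therefore $u(q)=0$.

Suppose that the neck opens. Use a cutoff to split the critical data into parts supported in $|x|\leq2\eta$ and in $|x|\geq\eta$, and let $u=u_1+u_2$ be the corresponding splitting. For $|t|\leq\eta/2$ the function $u_2$ is a solution on $N_{\eta/4}$, and afterwards it evolves in a slab. For $t\geq0$ it is therefore supported in the causal future of the support of its data. Hence $u_2(q)=0$. The function $u_1$ is supported in $|x|\leq2\eta+|t|$. If $|x(q)|>t(q)$, then $u_1(q)=0$ for small $\eta$. Otherwise $Z$ contains a point with $|x|<t$, and Proposition \ref{propo:geometry} (b) shows that $u_1=0$ for small $\eta$.
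\end{proof}

Let $G:=G^+-G^-$ and $\tau(f,g):=\int f\,Gg$. The form $\tau$ is antisymmetric. As in \cite[Section 6]{BDS}, the Green's operators define an ideal of the universal extension. We also include the kernel of $G$ in it.

\begin{defi}\label{def:ideal}
Let $\III\subseteq\KKK^\ext(M)$ be the two-sided $\ast$-ideal generated by all $\Phi(f)$ with $Gf=0$ and all $[\Phi(f),\Phi(g)]-\ii\,\tau(f,g)\,\oone$. We set $\BBB:=\KKK^\ext(M)/\III$.
\end{defi}

Let $\theta(t)$ be a smooth function that passes from $0$ to $1$ during a compact time interval in the slab $M_i$. We define the continuous map
\begin{flalign}\label{eqn:T}
T_i\,:\,C_\cc^\infty(M)\longrightarrow C_\cc^\infty(M_i)~,~~f\longmapsto P(\theta\,Gf)\quad.
\end{flalign}
Since $G^+T_if=\theta\,Gf$ and $G^-T_if=(\theta-1)\,Gf$, we have $GT_if=Gf$.

\begin{propo}\label{propo:B}
$\BBB$ is a Klein-Gordon theory on $M$, and $\KKK(M_i)\to\BBB$ is an isomorphism for every slab.
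\end{propo}
\begin{proof}
Let $V\in\Reg_M^\gh$, $f\in C_\cc^\infty(V)$ and $q\in V\setminus J_V^+(\supp f)$. This set is open, so it contains a point $q'\in I^+(q)$. By causal convexity, $I_M^-(q')$ is disjoint from $\supp f$, and hence $(G^+f)(q)=0$. Uniqueness of retarded solutions on $V$ gives $G^+f|_V=G_V^+f$. By adjointness also $G^-f|_V=G_V^-f$.

It follows that $\tau$ restricts to $\tau_V$. So $\BBB$ is the algebra of canonical commutation relations of the space $C_\cc^\infty(M)/\ker G$ with the form $\tau$. The map from $C^\infty_\cc(V)/PC_\cc^\infty(V)$ to this space is injective, because $\ker G_V=PC_\cc^\infty(V)$. For $V=M_i$ it is also surjective, because $GT_i=G$. Both claims now follow from Proposition \ref{propo:CCR}.
\end{proof}

\section{\label{sec:hadamard}Propagation of the Hadamard condition}
\subsection*{High frequency solutions:}
We return to $\bbM$. We consider families of solutions in $\Sol$ which, for $|t|\leq1$, are all supported in one set $|x|\leq R$. Each member carries a number $\mu\geq2$, which stands for its frequency. Constants are uniform over the family.

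\begin{defi}
A family $\psi$ is {\em moderate} if every norm $\|\psi\|_k$ is bounded by a power of $\mu$. It is {\em oscillating} if it is moderate and for every $n$ there is a $k$ such that $|\sigma(\psi,\phi)|\lesssim\mu^{-n}\|\phi\|_k$ for all $\phi\in\Sol$.
\end{defi}

The next two proofs use the time scale
\begin{flalign}\label{eqn:delta}
\delta:=\frac1{\ell\,\log\mu}\quad,\qquad\text{so that}\quad a(c\delta)=\mu^{-\ell/c}\quad,
\end{flalign}
where $\ell$ is a large constant. Note that every power of $1/\delta$ is $O(\mu)$. We fix a smooth function $\zeta$ that is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $g\in C_\cc^\infty\big((-1,1),L^2(\bbR\times S^2)\big)$ we write $|g|_j:=\sum_{i\leq j}\sup_t\|\partial_t^ig(t)\|$. The following lemma says that an oscillating family has high frequency with respect to time, even near $t=0$.

\begin{lem}\label{lem:lowfrequency}
Let $\psi$ be oscillating. For every $n$ there is a $j$ such that, for all $g$ as above,
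\begin{flalign}
\Big|\int\langle\psi(t),g(t)\rangle\,\dd t\Big|\lesssim\mu^{-n}\,|g|_j\quad.
\end{flalign}
\end{lem}
\begin{proof}
We may assume that $g$ is supported in $|x|\leq R$. Write $g=g'+g''$ with $g':=\zeta(t/\delta)\,g$. Both parts satisfy $|\cdot|_j\lesssim\delta^{-j}|g|_j$. Below, $K_0$ is an exponent that depends only on the family.
\sk

{\em The part $g'$.} By \eqref{eqn:flat}, replacing $\psi$ by $\psi^0$ changes the integral by $O(\mu^{K_0-\ell/8}|g|_0)$. We choose $\ell$ such that $K_0-\ell/8\leq-n$. Regard $g'/|x|$ as a pair of compactly supported sources on Minkowski spacetime, which are smooth in $t$ with values in $L^2(\bbR^3)$, and apply the Minkowski causal propagator. The Cauchy data of the result at $t=0$ are, up to sign, the time integrals of the sources against $\nu^{-1}\sin(\nu t)$ and $\cos(\nu t)$, where $\nu=(m^2-\Delta)^{1/2}$. Integrating by parts in $t$ where $\nu\geq1$, we see that their $H^k$-norms are $\lesssim|g'|_k$. By Proposition \ref{propo:model} they define a solution $\phi\in\Sol$ with $\|\phi\|_k\lesssim|g'|_K$. Green's identity gives $\int\langle\psi^0,g'\rangle\,\dd t=\sigma(\psi,\phi)$. As $\psi$ is oscillating, this has the required bound.
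\sk

{\em The part $g''$.} This part is supported in $t\geq\delta$. Let $\psi_Y$ and $g_Y$ be the components of $\psi$ and $g''$ along a real normalized spherical harmonic $Y$, and let $q_Y:=\iint\psi_Y\,g_Y\,\dd x\,\dd t$. We estimate $q_Y$ in two ways.

For the first estimate we may assume that $g_Y$ is smooth, since mollifying in $x$ does not increase $|g_Y|_j$. Solve $Qv=g_Y$ with $v=0$ for $t\leq\delta$, and let $\phi\in\Sol$ have the same data as $vY$ at $t=1$. Then $q_Y=\sigma(\psi,\phi)$. By \eqref{eqn:higher} and the equation at $t=1$, we have $\|\phi\|_k\lesssim(\Lambda/\delta)^K|g|_K$. Hence for every $n'$ there is a $K_1$ such that
\begin{flalign}\label{eqn:q1}
|q_Y|\lesssim\mu^{-n'}\,(\Lambda/\delta)^{K_1}\,|g|_{K_1}\quad.
\end{flalign}

For the second estimate, let $\sL(t):=-\partial_x^2+\sV(t)$ on $L^2(-R-1,R+1)$, with Dirichlet conditions. By \eqref{eqn:energy} we have $\sL\gtrsim\Lambda$, and by \eqref{eqn:boundsa} we have $\|\sL^{-1/2}(\partial_t^k\sV)\,\sL^{-1/2}\|\lesssim t^{-2k}$. Differentiating the inverse gives $\|\partial_t^k\sL^{-1}\|\lesssim t^{-2k}\Lambda^{-1}$. The equation $\sL\psi_Y=-(\partial_t^2+\sW)\psi_Y$ shows that $q_Y$ is unchanged when $g_Y$ is replaced by $-(\partial_t^2+\sW)\,\sL^{-1}g_Y$. We make this replacement $p$ times. Since $\sup_t\|\psi(t)\|\lesssim\mu^{K_0}$, we obtain
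\begin{flalign}\label{eqn:q2}
|q_Y|\lesssim\mu^{K_0}\,\Lambda^{-p}\,\delta^{-K}\,|g|_{2p}\quad.
\end{flalign}

With $p=K_1+4$, the geometric mean of \eqref{eqn:q1} and \eqref{eqn:q2} gives $|q_Y|\lesssim\Lambda^{-2}\mu^{(K_0-n')/2}\delta^{-K}|g|_{2p}$. This is summable over $Y$, and $n'$ is arbitrary.
\end{proof}

For $\psi,\phi\in\Sol$ we define the smooth function
\begin{flalign}
C(s,t):=(\partial_t^2-\partial_s^2)\,\langle\psi(s),\phi(t)\rangle\quad.
\end{flalign}
It vanishes for $s=t$, because $\sigma_t$ is constant. The corresponding function for the free solutions $\psi^0$ and $\phi^0$ vanishes identically, because $\Delta$ is symmetric and independent of time.

\begin{propo}\label{propo:negligible}
Let $\kappa\in C_\cc^\infty((-1,1)^2)$. If one of the families $\psi$ and $\phi$ is oscillating and the other is moderate, then for every $n$
\begin{flalign}\label{eqn:Ikappa}
\iint\kappa(s,t)\,\frac{C(s,t)}{t-s}\,\dd s\,\dd t=O(\mu^{-n})\quad.
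\end{flalign}
\end{propo}
\begin{proof}
By symmetry we may assume that $\psi$ is oscillating. We bound the $s$-integral uniformly in $t$. Fix $\ell$ in \eqref{eqn:delta}. For $t\geq3\delta$ we split the integral with the cutoff $\zeta(s/\delta)$, and for $t<3\delta$ with the cutoff $\zeta(s/(4\delta))$. Each resulting piece is of one of the following three types. The exponent $K_0$ depends only on the two families.
\sk

{\em Type 1: $s,t\leq8\delta$.} Since $C(t,t)=0$, the quotient $|C/(t-s)|$ is bounded by the supremum of $|\partial_sC|$ over $-1\leq s,t\leq8\delta$. We compare with the free solutions by means of \eqref{eqn:flat}. This piece is then $O(a(8\delta)^{1/4}\mu^{K_0})=O(\mu^{K_0-\ell/32})$.
\sk

{\em Type 2: $|t-s|\geq\delta$.} Let $b(s)$ be the product of $\kappa/(t-s)$ and the cutoff. After two integrations by parts the piece is $\int\langle\psi(s),g(s)\rangle\,\dd s$, where $g(s)=b(s)\,\phi_{tt}(t)-b''(s)\,\phi(t)$. For every $j$ we have $|g|_j\lesssim\delta^{-K}\mu^{K_0}\lesssim\mu^{K_0+1}$.
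\sk

{\em Type 3: $s,t\geq\delta$.} The equation gives $C(s,t)=\langle\psi(s),(\sU(s)-\sU(t))\,\phi(t)\rangle$. So the piece is again $\int\langle\psi(s),g(s)\rangle\,\dd s$, where now $g(s)$ is the product of $\kappa$, the cutoff and
\begin{flalign}
-\int_0^1(\partial_t\sU)\big(t+y(s-t)\big)\,\dd y~\,\phi(t)\quad.
\end{flalign}
At times later than $\delta$ we have $w/r\leq a(\delta)^{-2}=\mu^{2\ell}$. Hence \eqref{eqn:boundsb} gives, for every $j$,
\begin{flalign}
|g|_j\lesssim\delta^{-K}\mu^{2\ell}\,\|(1-\Delta_S)\phi(t)\|\lesssim\mu^{K_0+2\ell+1}\quad.
\end{flalign}

In the last two cases the power of $\mu$ does not depend on $j$. By Lemma \ref{lem:lowfrequency}, these pieces decay faster than every power of $\mu$. So \eqref{eqn:Ikappa} is $O(\mu^{K_0-\ell/32})$, and $\ell$ is arbitrary.
\end{proof}

\subsection*{Two-point functions:}
For a test function $f$ on $\bbM_\pm$, let $Gf\in\Sol$ be the extension of $G_{\bbM_\pm}f$. Green's identity gives
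\begin{flalign}\label{eqn:green}
\sigma(u,Gf)=\int u\,f
\end{flalign}
for every smooth solution $u$ on $\bbM_\pm$. By Proposition \ref{propo:model}, the map $G:C_\cc^\infty(\bbM_-\cup\bbM_+)\to C^\infty(\bbM_-\cup\bbM_+)$ is continuous and antisymmetric. We define $T_\pm$ as in \eqref{eqn:T}, with values in $C_\cc^\infty(\bbM_\pm)$.
\sk

Choose an even function $\chi_0\in C_\cc^\infty(-\frac14,\frac14)$ that is $1$ near $0$, and consider the truncated Hilbert transform in time,
\begin{flalign}
(H\psi)(t):=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\chi_0(t-s)}{t-s}\,\psi(s)\,\dd s\quad.
\end{flalign}
It acts on $u=\psi/r$ as $r^{-1}Hr$. Its Fourier multiplier is bounded and differs from $-\ii\operatorname{sgn}\nu$ by a rapidly decreasing function of the frequency $\nu$. Choose smooth functions $\theta_\pm$ with integral $1$ and compact support in $\frac13<\pm t<\frac23$, and set
\begin{flalign}
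\beta_\pm(f,g):=\int\theta_\pm(t)\,\sigma_t(HGf,Gg)\,\dd t\quad.
\end{flalign}
These are bidistributions on $\bbM_-\cup\bbM_+$. We write $\omega_2^T(f,g):=\omega_2(g,f)$.

\begin{lem}\label{lem:beta}
\begin{itemize}
\item[(a)] There is a sign $c$, the same for both sides, with the following property. If $\omega_2$ is the two-point function of a Hadamard state on $\bbM_\pm$, then $\omega_2+\omega_2^T-c\,\beta_\pm$ is smooth on $\bbM_\pm\times\bbM_\pm$.
\item[(b)] $\beta_+-\beta_-$ is smooth.
\item[(c)] If $\varrho$ is a smooth kernel on $\bbM_\pm$, then $\varrho(T_\pm\,\cdot\,,T_\pm\,\cdot\,)$ is smooth.
\end{itemize}
\end{lem}
\begin{proof}
(a): On $\WF(\omega_2)\subseteq\Nul^+\times\Nul^-$, the frequency $\nu$ dual to the first time variable is non-zero and has a fixed sign. Localize $r\omega_2$ in charts that are products with a time interval. (On $\bbM_-$ the factor $r$ commutes with $H$ and is omitted.) The Fourier transform then decays rapidly outside a cone in which $\nu$ has this sign and is comparable to the total frequency. Inside this cone, the multiplier of $H$ is constant up to rapid decay. Let $H$ act on the first variable, at times $\pm t>\frac14$. We conclude that $H\omega_2=\ii c\,\omega_2$ modulo smooth kernels, with a sign $c$ that is fixed by the conventions. Likewise $H\omega_2^T=-\ii c\,\omega_2^T$. The kernel of $G$ on $\bbM_\pm$ is $-\ii(\omega_2-\omega_2^T)$. So the kernel of $HG$ is $c\,(\omega_2+\omega_2^T)+\varrho$, with $\varrho$ smooth.

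We insert this into $\beta_\pm$. Smearing $\omega_2+\omega_2^T$ with $f$ gives a smooth solution, so by \eqref{eqn:green} the first term contributes $c\,(\omega_2+\omega_2^T)(f,g)$. For the second term, let $y_{t,z}$ be the solution on $\bbM_\pm$ with the same Cauchy data as $\varrho(\cdot,z)$ at time $t$. By \eqref{eqn:green}, this term has the kernel $\int\theta_\pm(t)\,y_{t,z}(z')\,\dd t$, which is smooth in $(z,z')$.
\sk

(b): Let $\psi$ and $\phi$ describe $Gf$ and $Gg$. Then
\begin{flalign}
\frac{\dd}{\dd t}\,\sigma_t(H\psi,\phi)=\frac1\pi\int\chi_0(t-s)\,\frac{C(s,t)}{t-s}\,\dd s\quad.
\end{flalign}
Hence $(\beta_+-\beta_-)(f,g)$ is the integral \eqref{eqn:Ikappa} with $\kappa=\pi^{-1}\Theta(t)\chi_0(t-s)$, where $\Theta$ is the compactly supported primitive of $\theta_--\theta_+$. In local coordinates, take $f=f_0\,e^{\ii\xi\cdot z}$ and $g=g_0\,e^{\ii\xi'\cdot z'}$ with fixed test functions $f_0$ and $g_0$, and let $\mu:=2+|\xi|+|\xi'|$. Both $Gf$ and $Gg$ are moderate, by continuity of $G$. On the subfamily $|\xi|\geq|\xi'|$, \eqref{eqn:green} and integration by parts give $|\sigma(u,Gf)|\lesssim\mu^{-n}\|u\|_{C^n(\supp f_0)}$ for all $u\in\Sol$. By Proposition \ref{propo:model} and finite speed of propagation, $Gf$ is therefore oscillating. On the remaining subfamily, $Gg$ is oscillating. Proposition \ref{propo:negligible} now shows that every localized Fourier transform of $\beta_+-\beta_-$ decays rapidly.
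\sk

(c): If $f$ is supported in a fixed compact set, then so is $T_\pm f$. We may thus assume that $\varrho$ has compact support. The transpose of $T_\pm$ is $G\,[P,\theta]$, which maps $C_\cc^\infty$ continuously to $C^\infty$. Applying it to both variables of $\varrho$ gives a smooth kernel.
\end{proof}

\begin{propo}\label{propo:modelHadamard}
Let $\omega_2$ and $\omega_2'$ be two-point functions of Hadamard states on $\bbM_\pm$ and on $\bbM_\mp$, respectively. Then $\omega_2(T_\pm\,\cdot\,,T_\pm\,\cdot\,)-\omega_2'$ is smooth on $\bbM_\mp\times\bbM_\mp$.
\end{propo}
\begin{proof}
The antisymmetric parts agree, because $GT_\pm=G$ and $\sigma$ is conserved. By Lemma \ref{lem:beta} (a) and (c), twice the symmetric part of $\omega_2(T_\pm\,\cdot\,,T_\pm\,\cdot\,)$ equals $c\,\beta_\pm$ modulo smooth kernels. By (b) this equals $c\,\beta_\mp$, and by (a) it equals $\omega_2'+\omega_2^{\prime\,T}$.
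\end{proof}

Reversing the time orientation replaces Hadamard two-point functions by their transposes. So the proposition applies to closing necks as well.

\begin{theo}\label{theo:propagation}
Let $M$ be a spacetime with necks. A state on $\BBB$ whose restriction to one slab is Hadamard is Hadamard on $M$.
\end{theo}
\begin{proof}
The $n$-point functions of such a state $\omega$ are distributions on $M$, because $\Phi(f)=\Phi(T_if)$ in $\BBB$. By Remark \ref{rem:Gamma}, we have to carry the inclusion $\Gamma(\omega)\subseteq\Nul^-$ across one surgery $N^\#$. Let $O_1$ and $O_2$ be the two open sides of the critical slice in $N^\#$, and suppose that the inclusion holds over $O_1$.

Every null geodesic through a point of the critical slice enters $O_1$. The same holds for points of $O_2$ with $|x|>2\varepsilon$, since up to the critical time their null geodesics run in the common part of $N^\#$ and $N_\varepsilon$. So the inclusion holds over all these points.

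Now let $f$ and $g$ be supported in $O_2\cap\{|x|<3\varepsilon\}$. On $N^\#$, the solutions $Gf$ and $Gg$ are supported in $|x|<5\varepsilon$ and agree with those of the model. Define $T$ by \eqref{eqn:T}, with $\theta$ changing within $O_1$. Then $\omega_2(f,g)=\omega_2(Tf,Tg)$. Let $\tilde\omega_2$ be any Hadamard two-point function on the side of $\bbM$ that corresponds to $O_1$. On $O_1\cap\{|x|<6\varepsilon\}$ it has the same antisymmetric part as $\omega_2$, by finite speed of propagation. So the two differ there by a smooth kernel, see Proposition \ref{propo:Hadamard}. By Lemma \ref{lem:beta} (c) and Proposition \ref{propo:modelHadamard}, $\omega_2$ differs on $O_2\cap\{|x|<3\varepsilon\}$ from a Hadamard two-point function by a smooth kernel.

The inclusion therefore holds over $O_2$. By invariance under the null geodesic flow it holds over the whole slab containing $O_2$.
\end{proof}

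\section{\label{sec:characterization}Characterization of Hadamard states}
Theorem \ref{theo:propagation} provides Hadamard states on the quotient $\BBB$. The universal extension leaves room for other ways of passing a singular event. We now show that the Hadamard condition excludes them.

\begin{lem}\label{lem:point}
Let $y$ be a distributional solution of $Py=0$ on the strip $-\varepsilon<t<0$ in Minkowski spacetime. Suppose that $y$ is supported in the past light cone of the origin and that $\WF(y)$ is contained in one of the sets $\Nul^\pm$. Then $y=0$.
\end{lem}
\begin{proof}
Extend $y$ to a solution on Minkowski spacetime. Its Cauchy data depend continuously on time, so at $t=0$ they are supported in the origin. Their Fourier transforms are polynomials $p(\xi)$ and $q(\xi)$ on $\bbR^3$. With $\nu:=(|\xi|^2+m^2)^{1/2}$, the spatial Fourier transform of $y$ is $c_+e^{\ii\nu t}+c_-e^{-\ii\nu t}$, where $2c_\pm=p\mp\ii q/\nu$.

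Choose $\theta\in C_\cc^\infty(-\varepsilon,0)$ with integral $1$. The distribution $\theta y$ has compact support, so its Fourier transform decays rapidly along one of the two mass shells. Its values on these shells are $c_\pm+\hat\theta(\pm2\nu)\,c_\mp$. Hence one of $c_\pm$ decays rapidly. So does the polynomial $\nu^2p^2+q^2=4\nu^2c_+c_-$, which must then vanish. The polynomial $|\xi|^2+m^2$ is irreducible over $\bbC$, so it is not the square of a rational function. Therefore $p=q=0$.
\end{proof}

\begin{theo}\label{theo:main}
Let $M$ be a spacetime with necks.
\begin{itemize}
\item[(a)] Every Hadamard state on $\KKK^\ext(M)$ vanishes on the ideal $\III$ of Definition \ref{def:ideal}.
\item[(b)] For each slab $M_i$, restriction is a bijection from the Hadamard states on $\KKK^\ext(M)$ to the Hadamard states on $\KKK(M_i)$.
\end{itemize}
\end{theo}
\begin{proof}
Item (b) follows from (a), Proposition \ref{propo:B} and Theorem \ref{theo:propagation}. To prove (a), we work in the GNS representation of a Hadamard state, with cyclic vector $\Omega$. For each slab set $\Phi_i(f):=\Phi(T_if)$. This defines a representation of $\BBB\cong\KKK(M_i)$. It does not depend on the function $\theta$ in \eqref{eqn:T}, and $\Phi_i(f)=\Phi(f)$ for $f\in C_\cc^\infty(M_i)$. By Theorem \ref{theo:propagation}, the wave front set of $f\mapsto\Phi_i(f)\Omega$ is contained in $\Nul^-$ over all of $M$.
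\sk

{\em Step 1.} Let $A$ be a product of operators $\Phi_i(g)$. We claim that the wave front set of $f\mapsto\Phi_i(f)A\Omega$ is contained in $\Nul^-$ too. The term $[\Phi_i(f),A]\,\Omega$ is smooth in $f$, because the functions $Gg$ are smooth. For the other term we have
\begin{flalign}
\|A\Phi_i(f)\Omega\|^2\leq\|\Phi_i(f)\Omega\|~\|A^\ast A\,\Phi_i(f)\Omega\|\quad.
\end{flalign}
For $f=f_0\,e^{-\ii\xi\cdot z}$ the last factor grows at most polynomially in $\xi$, since the $n$-point functions are distributions. So the left-hand side decays rapidly wherever $\|\Phi_i(f)\Omega\|$ does.
\sk

{\em Step 2.} Suppose that a vector $\Psi$ is of the form $A\Omega$ in Step 1 for both $i$ and $i+1$. We claim that
\begin{flalign}
D(f):=\big(\Phi_i(f)-\Phi_{i+1}(f)\big)\Psi
\end{flalign}
vanishes for all $f$. Note that $D(f)$ depends only on $u:=Gf$, and that $\WF(D)\subseteq\Nul^-$ by Step 1. Consider the surgery $N^\#$ between the two slabs. If the critical data of $u$ vanish near the tips, then $u$ vanishes on some set $\{|x|<\eta,\,|t|<\eta\}$. Choose the functions $\theta_i$ and $\theta_{i+1}$ that define $T_i$ and $T_{i+1}$ to change within $|t|<\eta$. Then $(\theta_i-\theta_{i+1})u$ has compact support in $M$. Thus $T_if-T_{i+1}f\in PC_\cc^\infty(M)$, and $D(f)=0$.

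This applies to every $f$ supported in $\{t<0,\,|x|>|t|\}\subseteq N^\#$. On the side $t<0$, the solution $D$ is therefore supported in the two Minkowski cones $|x|\leq|t|$. Lemma \ref{lem:point}, applied in each cone to the scalar products of $D$ with arbitrary vectors, shows that $D$ vanishes on this side. Every solution $Gf$ arises from a test function supported there, so $D=0$.
\sk

{\em Step 3.} By Step 2 and induction on $n$, the vectors $\Psi=\Phi_i(g_1)\cdots\Phi_i(g_n)\Omega$ do not depend on $i$. Decomposing an arbitrary $f$ as in \eqref{eqn:decomposition}, we find
\begin{flalign}
\Phi(f)\Psi=\sum_i\Phi_i(f_i)\Psi=\sum_i\Phi_0(f_i)\Psi=\Phi_0(f)\Psi\quad.
\end{flalign}
So these vectors span the GNS domain, and $\Phi=\Phi_0$ on it. The representation therefore factors through $\BBB$.
\end{proof}

\begin{cor}
A Klein-Gordon theory $\KKK^\ext(M)/\III'$ admits a Hadamard state if and only if $\III'\subseteq\III$. The theory $\BBB$ is the only one that is represented faithfully in the GNS representation of a Hadamard state.
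\end{cor}
\begin{proof}
The algebra $\BBB\cong\KKK(M_0)$ is simple. By Theorem \ref{theo:main}, Hadamard states on $\KKK^\ext(M)$ exist, and the kernel of each of their GNS representations is exactly $\III$.
\end{proof}

\begin{cor}\label{cor:finite}
Let $m>0$. Suppose that the non-critical slices of $M$ are compact and that $M$ is ultrastatic at early and at late times. Then the initial ground state extends to a unique Hadamard state on $M$. Its expected particle number and its expected energy at late times are finite.
\end{cor}
\begin{proof}
The initial and the final ground state are Hadamard. By Theorem \ref{theo:main}, the first extends uniquely, and at late times its two-point function differs from that of the second by a smooth kernel. The expected occupation number of a final mode of frequency $\nu$ is a matrix element of this kernel. It thus decays faster than every power of $\nu$. Weyl's law gives the claim.
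\end{proof}

\begin{rem}
Corollary \ref{cor:finite} applies to every sequence of transitions in Example \ref{ex:sequence}. For any Hadamard state on a spacetime with necks, the renormalized stress-energy tensor is smooth on $M$. This includes the light cones of the singular events, where the flash of \cite{AD} would be located. On the side without the neck it even extends smoothly to the tips, because the state extends from that side to a Hadamard state on $N$. We assert no bound on the neck itself as its radius tends to zero, where the curvature diverges too.
\end{rem}

\section{\label{sec:BH}Example: Complete evaporation of a black hole}
We first define a spherically symmetric spacetime $M'$ with one neck, which closes at $t=0$. Let $r_0(x)$, for $x\geq-1$, equal $x+1$ near $x=-1$ and $|x|$ for $x\geq-\frac13$, and let it be smooth and positive in between. Take $\chi$ as in \eqref{eqn:surgery} with $\varepsilon=\frac1{30}$. For $t\geq-1$ we use the metric
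\begin{flalign}
-\dd t^2+\dd x^2+\big(r_0(x)^2+\chi(x)\,a(-t)^2\big)\,\dd\Omega^2\quad.
\end{flalign}
The slices are $\bbR^3$ for $t<0$, with center at $x=-1$, and $S^3\sqcup\bbR^3$ for $t>0$. Between $t=-2$ and $t=-1$ we interpolate the spatial metric, within a bounded set, so that $M'$ is Minkowski spacetime for $t\leq-2$.
\sk

Now remove the component $S^3$ for all $t\geq0$. In the closed future set $B:=\{x\leq2t<0\}$, replace the radius of the spheres by any function for which the metric remains smooth. For example, it may tend to zero as $t\to0$, as it does at the Schwarzschild singularity. We call the result $M_\ev$. Its orbit space is shown below.
\begin{flalign}
\begin{gathered}
\begin{tikzpicture}[scale=1.6]
\fill[gray!15] (-1,-1.5) -- (-1,0) -- (0,0) -- (0,1.2) -- (1.6,1.2) -- (1.6,-1.5) -- cycle;
\fill[gray!50] (-1,-0.5) -- (0,0) -- (-1,0) -- cycle;
\draw[thick] (-1,-1.5) -- (-1,0);
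\draw[thick] (0,0) -- (0,1.2);
\draw[line width=0.8mm] (-1,0) -- (0,0);
\draw[dashed] (-1,-1) -- (1.2,1.2);
\draw[fill=white] (0,0) circle (0.04);
\node at (-0.78,-0.18) {{\small $B$}};
\node at (-1,-1.65) {{\small $x=-1$}};
\node at (-1.35,0) {{\small $t=0$}};
\node at (1.05,0.7) {{\small $x=t$}};
\end{tikzpicture}
\end{gathered}
\end{flalign}
This is the causal structure proposed by Hawking \cite{Hawking}. A black hole $\{x\leq t<0\}$ forms from Minkowski spacetime and ends on a spacelike boundary. The line $x=t$ is its event horizon for $t<0$ and a Cauchy horizon for $t>0$. For $t>0$ the spacetime is flat again, with a regular center. The part $M_-:=\{t<0\}\subseteq M_\ev$ is globally hyperbolic.

\begin{theo}
There is a Klein-Gordon theory $\BBB_\ev$ on $M_\ev$ for which $\KKK(M_-)\to\BBB_\ev$ is an isomorphism. Under this isomorphism, every Hadamard state on $M_-$ is Hadamard on all of $M_\ev$. This holds in particular for the initial Minkowski vacuum.
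\end{theo}
\begin{proof}
The open past sets $M_-$ and $O:=M_\ev\setminus B$ cover $M_\ev$, and $O$ is also an open past set of $M'$, with the same metric. We regard test functions on $M_\ev$ as test functions on the manifold $M'$.

Define $G^+f$ on $M_-$ as the retarded solution in $M_-$, and on $O$ as $G^+_{M'}f$. The two agree on the past set $M_-\cap O$, by uniqueness. We have $PG^+f=f$. We also have $G^+Pf=f$, because by Theorem \ref{theo:cauchy} the restriction of $G^+_{M'}f$ to $O$ depends only on $f|_O$. If $Z$ is an open past set disjoint from $\supp f$, then $G^+f$ vanishes on $Z\cap M_-$ and on $Z\cap O$, hence on $Z$.

For $g$ supported in $M_-$, let $G^-g$ be the advanced solution in $M_-$, extended by zero. For $g$ supported in $O$, let $G^-g:=G^-_{M'}g$. This function vanishes near $M'\setminus O$. Indeed, for small $\eta>0$ the union of $\{x<(2-\eta)t<0\}$ and the removed component is an open future set of $M'$ disjoint from $\supp g$. In both cases $PG^-g=g$ and $\int f\,G^-g=\int g\,G^+f$ for all $f$. The latter identity shows that $G^-$ extends linearly, and without ambiguity, to all test functions, and that $G^-Pg=g$.

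We define $\BBB_\ev$ as in Definition \ref{def:ideal}. The proof of Proposition \ref{propo:B} shows that it is a Klein-Gordon theory. A smooth solution on $M_\ev$ that vanishes on $M_-$ vanishes everywhere, because its restriction to the Minkowski half-space $t>0$ extends smoothly to $t=0$ with zero data. Define $T$ by \eqref{eqn:T}, with $\theta$ changing before $t=-2$. Then $GTf=Gf$ on $M_-$, hence on $M_\ev$. So $\KKK(M_-)\to\BBB_\ev$ is an isomorphism.

Let $\omega$ be a state on $\BBB_\ev$ that is Hadamard on $M_-$. By Theorem \ref{theo:propagation}, its restriction to $t<-2$ determines a Hadamard state $\omega'$ on $M'$. For $f$ supported in $O$, the function $Tf$ is the same in $M_\ev$ and in $M'$. Hence $\omega_2=\omega_2'$ on $O\times O$. So $\Gamma(\omega)\subseteq\Nul^-$ holds over both $O$ and $M_-$.
\end{proof}

\begin{rem}
The stress-energy tensor of these states is smooth across the Cauchy horizon. The causal structure of complete evaporation therefore does not by itself force a singular last ray. Our proof does use that the final neck closes to infinite order. It makes no statement about an explosive end, such as that of the models in \cite{Hiscock}.
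\end{rem}

\appendix

\section{\label{app:facts}Some facts about free fields}
\subsection*{Green's operators and algebras:}
Let $V$ be a globally hyperbolic spacetime. The Cauchy problem for $P$ on a smooth spacelike Cauchy surface has a unique smooth solution for all smooth data and sources. The solution depends continuously on them and propagates causally. There are unique retarded and advanced Green's operators, they are adjoint to each other, and $\ker G_V=PC_\cc^\infty(V)$. See \cite[Chapter 3]{BGP}. In particular, $\tau_V$ is non-degenerate on $C_\cc^\infty(V)/PC_\cc^\infty(V)$. We also use the following standard facts.

\begin{propo}\label{propo:CCR}
An injective linear map that preserves antisymmetric forms induces an injective map between the associated algebras of canonical commutation relations. If the form is non-degenerate, then the algebra is simple.
\end{propo}

\subsection*{Hadamard states:}
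Let $\Nul^\pm$ be the two halves of the set of non-zero null covectors. We label them so that the two-point function of the Minkowski vacuum has its wave front set in $\Nul^+\times\Nul^-$. A state on $\KKK(V)$ is {\em Hadamard} if its $n$-point functions are distributions and $\WF(\omega_2)\subseteq\Nul^+\times\Nul^-$. The condition on $\omega_2$ is equivalent to the usual ones \cite{Radzikowski,SVW}.

\begin{propo}\label{propo:Hadamard}
Hadamard states exist on every globally hyperbolic spacetime, and ultrastatic ground states with $m>0$ are Hadamard \cite{FNW,Gerard}. If two bidistributions on an open set have wave front sets in $\Nul^+\times\Nul^-$ and the same antisymmetric part, then their difference is smooth.
\end{propo}

The last statement holds because the difference is symmetric, so that its wave front set also lies in $\Nul^-\times\Nul^+$. The wave front set of a distribution with values in a Hilbert space is defined as usual, using the norm of its localized Fourier transforms.

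\begin{propo}\label{propo:vectorWF}
Let $\omega$ be a state on $\KKK(V)$ whose $n$-point functions are distributions, and let $\Gamma$ be the wave front set of $f\mapsto\Phi(f)\Omega$. Then $\omega$ is Hadamard if and only if $\Gamma\subseteq\Nul^-$. In every case, $\Gamma$ consists of null covectors and is invariant under the null geodesic flow.
\end{propo}

The first statement is \cite[Proposition 6.1]{SVW}, which involves only the two-point function. For the second, the Cauchy-Schwarz inequality shows that $(z,\xi)\in\Gamma$ if and only if $(z,-\xi;z,\xi)\in\WF(\omega_2)$. One then applies the propagation of singularities theorem \cite{DH} to each variable of $\omega_2$.

\end{document}
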